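\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Des}{Des}

\begin{document}

\title[A short proof of Hersh's theorem on $h$-complexes]
{A short proof of Hersh's theorem on $h$-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hersh proved the conjecture of Edelman and Reiner that the $h$-complex of the Boolean algebra $B_n$ has nonzero reduced homology exactly in the dimensions $i$ with $(n-4)/3\le i\le (2n-5)/3$. We give a short proof. One acyclic matching, acting only at every third position of a permutation, gives the vanishing in both low and high dimensions. Iterated joins supply a nonzero class in each remaining dimension, so Alexander duality is not needed. The matching also answers Hersh's connectivity question for supersolvable lattices.
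\end{abstract}

\maketitle

\section{Introduction}

A shelling of a pure simplicial complex assigns to each facet a \emph{minimal face}, the smallest of its faces that lies in no earlier facet. Edelman and Reiner \cite{ER} studied shellings whose minimal faces are closed under taking subsets. These faces then form the \emph{$h$-complex} of the shelling, whose face numbers are the $h$-numbers of the shelled complex.

Write $\Delta_n$ for the $h$-complex of the lexicographic shelling of the proper part of the Boolean algebra $B_n$, where $n\ge1$. The following was conjectured in \cite{ER} and proved in \cite{He}.

\begin{theorem}[Hersh]\label{main}
The group $\tilde H_i(\Delta_n,\Z)$ is nonzero if and only if $(3i+5)/2\le n\le 3i+4$, that is, if and only if
\begin{equation}\label{range}
\frac{n-4}{3}\le i\le\frac{2n-5}{3}.
\end{equation}
Moreover, $\Delta_n$ is $\lfloor\frac{n-5}{3}\rfloor$-connected for $n\ge 2$.
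\end{theorem}

Hersh's proof is the only earlier one we know. For vanishing in low dimensions she constructs a matching with four kinds of moves, governed by parities of block sizes and of strings of blocks. Its acyclicity takes a long case analysis, and she asks for a shorter argument \cite[\S5]{He}. High dimensions are treated by an Alexander duality theorem from \cite{ER}, or by a second, dual matching. Non-vanishing, which she credits to Reiner, comes from explicit cycles in the lower half of \eqref{range} and from duality in the upper half.

We keep Hersh's plan of matching permutations greedily by adjacent transpositions. The new point is to allow these transpositions only at the positions $1,4,7,\dots$, where they cannot interfere with one another. There is then one kind of move, and acyclicity follows by watching partial sums, where \cite{He} watches the number of inversions. An unmatched permutation has both an ascent and a descent near each allowed position, which gives both bounds in \eqref{range} at once. The use of every third position is borrowed from the familiar treatment of the independence complex of a path; see \cite{Ko1}, and \cite{BLN} for such matchings. A period of three also appears in the matching of \cite{BH} on a different complex built from permutations.

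Section~\ref{setup} fixes notation. Section~\ref{nonvanish} proves non-vanishing by Reiner's device of a cycle through a maximal face, with one new construction that replaces duality. Sections~\ref{match}--\ref{vanish} prove vanishing and connectivity. Section~\ref{super}, which is not needed for Theorem~\ref{main}, extends the connectivity bound to supersolvable lattices.

The one tool we quote is the basic theorem of discrete Morse theory. Consider a matching in the Hasse diagram of the faces of a finite simplicial complex, the empty face included. Direct the matched edges up and all other edges down. The matching is \emph{acyclic} if no directed cycle results, and the unmatched faces are called \emph{critical}.

\begin{theorem}[Forman \cite{Fo}; see \cite{Ch} and {\cite[Theorem 11.13]{Ko2}}]\label{forman}
If an acyclic matching on a finite simplicial complex matches the empty face, then the complex is homotopy equivalent to a CW complex with one $i$-cell for each critical face of dimension $i$, and one further $0$-cell.
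\end{theorem}

\section{The faces of $\Delta_n$}\label{setup}

For a permutation $w=w_1\cdots w_n$ of $[n]=\{1,\dots,n\}$, put $w[k]=\{w_1,\dots,w_k\}$. A position $k\in[n-1]$ is a \emph{descent} if $w_k>w_{k+1}$ and an \emph{ascent} otherwise. Let $\Des(w)$ be the set of descents. The faces of $\Delta_n$ are the chains
\[
R(w)=\{\,w[k] : k\in\Des(w)\,\},\qquad w\in S_n,
\]
these being the minimal faces of the lexicographic shelling \cite{Bj}. The vertex $w[k]$ has \emph{rank} $k$, and $\dim R(w)=|\Des(w)|-1$.

As in \cite{He}, we write a chain of proper nonempty subsets of $[n]$ as an ordered set partition $C_1|\cdots|C_t$. Its vertices are the sets $C_1\cup\dots\cup C_r$ with $1\le r<t$. Listing each block in increasing order gives a permutation $w$. The chain belongs to $\Delta_n$ exactly when every bar is a descent of $w$, that is, when
\begin{equation}\label{bars}
\max C_r>\min C_{r+1}\qquad(1\le r<t),
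\end{equation}
and in that case it equals $R(w)$. So $R$ is a bijection from $S_n$ to the faces of $\Delta_n$. Deleting a vertex merges two adjacent blocks, which preserves \eqref{bars}. Its effect on $w$ is to sort a segment of consecutive letters into increasing order.

Only the relative order of the letters matters here, so we may use any set $T$ of $n$ integers in place of $[n]$. We then call the complex $\Delta_T$.

\section{Non-vanishing homology}\label{nonvanish}

\begin{definition}
An $i$-dimensional face of $\Delta_n$ is \emph{essential} if it is maximal in $\Delta_n$ and lies in a subcomplex that triangulates an $i$-sphere. We count $\{\emptyset\}$ as the $(-1)$-sphere.
\end{definition}

An essential $i$-face has coefficient $\pm1$ in the fundamental cycle of its sphere. Being maximal, it has coefficient $0$ in every boundary. Its existence therefore forces $\tilde H_i(\Delta_n,\Z)\neq0$.

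\begin{lemma}\label{join}
Suppose that $\Delta_n$ has an essential face of dimension $i$. Then $\Delta_{n+2}$ has one of dimension $i+1$, and $\Delta_{n+3}$ has one of dimension $i+1$ and one of dimension $i+2$.
\end{lemma}

\begin{proof}
Let $T$ be a set of $n$ consecutive integers. We enlarge it by a set $P$ of two or three new letters, in one of three ways. For a face $\tau$ of $\Delta_T$, let $x\tau$ denote $\tau$ with $x$ added to its first block, and similarly for $y\tau$ and $xy\tau$.
\[
\begin{array}{c|c|l|l}
 &\text{new letters}&\text{faces built from }\tau&K\\ \hline
\text{(a)}&x<T<y&xy|\tau,\quad y|x\tau&\text{two points }xy,\ y\\
\text{(b)}&x<y<z<T&xz|y\tau,\quad z|xy\tau&\text{two points }xz,\ z\\
\text{(c)}&T<x<y<z&xz|y|\tau,\quad z|xy|\tau,\quad z|x|y\tau&\text{hollow triangle on }z,\ xz,\ xyz
\end{array}
\]
Each listed partition satisfies \eqref{bars}. For the new bars this is visible in the table, and for the bars of $\tau$ it holds because enlarging the first block cannot lower its maximum. As chains, the listed faces are the unions of a facet of $K$ with $\{P\cup A: A\in\tau\}$. Hence $\Delta_{T\cup P}$ contains a copy of the join $K*\Delta_T$.

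Let $\sigma$ be an essential face of $\Delta_T$, lying in the $i$-sphere $\Sigma$. Then $K*\Sigma$ is a sphere, of dimension $i+1$ in cases (a) and (b) and $i+2$ in case (c). One of its facets is
\[
\sigma'=xy|\sigma,\qquad \sigma'=xz|y\sigma,\qquad\text{or}\qquad \sigma'=xz|y|\sigma,
\]
respectively. It remains to show that $\sigma'$ is maximal. If it is not, then one of its blocks can be split in two so that \eqref{bars} still holds.

The first block cannot be split: $x$ would have to come second, and the bar after $x$ would then not be a descent. So in cases (a) and (c) a block of $\sigma$ is split. Erasing the new letters leaves a face of $\Delta_T$ properly containing $\sigma$, a contradiction. In case (b) the split produces a face $xz|D_1|D_2|\cdots$. From $z>\min D_1$ we get $y\in D_1$, and then $\max D_1>\min D_2>y$ gives $\max D_1\in T$. So erasing the new letters again leaves a face of $\Delta_T$ properly containing $\sigma$.
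\end{proof}

\begin{proposition}\label{nonzero}
If \eqref{range} holds, then $\tilde H_i(\Delta_n,\Z)\ne0$.
\end{proposition}

\begin{proof}
Let $d=i+1$ and $a=n-1-d$, the numbers of descents and ascents of an $i$-face. Then \eqref{range} says that $a\le 2d$ and $d\le 2a$. The empty face of $\Delta_1$ is essential and has $(d,a)=(0,0)$. Lemma~\ref{join} lets us add any of $(1,1)$, $(1,2)$, $(2,1)$ to $(d,a)$. This reaches every required pair, since
\[
(d,a)=\begin{cases}(2d-a)(1,1)+(a-d)(1,2)&\text{if }d\le a,\\
(2a-d)(1,1)+(d-a)(2,1)&\text{if }a\le d.\end{cases}
\qedhere
\]
\end{proof}

\begin{example}
Applying (b) twice to $\Delta_1$ gives the essential edge $13|246|57$ of $\Delta_7$. Applying (c) twice gives the essential $3$-face $57|6|24|3|1$. Steps (a) and (b) are a recursive form of Reiner's construction in \cite[\S3]{He}, and step (c) is what reaches the upper half of the range.
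\end{example}

\section{A matching at every third position}\label{match}

Let $ws_j$ denote $w$ with the letters $w_j$ and $w_{j+1}$ exchanged.

\begin{definition}
A position $j\in[n-1]$ is \emph{switchable} for $w$ if neither $w_{j-1}$ nor $w_{j+2}$ has a value between $w_j$ and $w_{j+1}$. A letter that does not exist imposes no condition.
\end{definition}

If $j$ is switchable, then $\Des(w)$ and $\Des(ws_j)$ differ only in $j$. Also $w[k]=(ws_j)[k]$ for $k\neq j$. Thus one of the faces $R(w)$, $R(ws_j)$ is obtained from the other by deleting its vertex of rank $j$.

Now put
\[
J=\{\,j\in[n-1]: j\equiv1 \pmod 3\,\},\qquad |J|=\Big\lceil\frac{n-1}{3}\Big\rceil,
\]
and call the list of sets $w[k]$, for $0\le k\le n$ and $k\notin J$, the \emph{frame} of $w$. For $j\in J$, none of $j\pm1$, $j\pm2$ lies in $J$. So the frame determines the set $\{w_j,w_{j+1}\}$ and the letters $w_{j-1}$ and $w_{j+2}$. In particular, \emph{the frame determines which positions in $J$ are switchable}.

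\begin{definition}
If some position in $J$ is switchable for $w$, let $j$ be the least one, and match $R(w)$ with $R(ws_j)$.
\end{definition}

This is a matching, because $w$ and $ws_j$ have the same frame and hence select the same $j$.

\begin{example}
For $n=7$ we have $J=\{1,4\}$. The face $13|24567$ is matched with $13|25|467$, since position $4$ is switchable and position $1$ is not. The face $13|246|57$ is critical.
\end{example}

\section{Acyclicity of the matching}\label{acyc}

\begin{proposition}\label{acyclic}
The matching is acyclic.
\end{proposition}

\begin{proof}
Fix $k\notin J$. An upward edge does not change $w[k]$. A downward edge sorts a segment of $w$, so it either leaves $w[k]$ unchanged or strictly lowers $w_1+\dots+w_k$. Hence the frame is constant along any directed cycle.

Such a cycle contains an upward edge, so its faces are all matched, and all at the same position $j$. The upward edge inserts a vertex of rank $j$. For the cycle to close, some downward edge must delete the vertex of rank $j$ from a face $R(w)$. But that edge joins $R(w)$ to its partner $R(ws_j)$, so it is directed up. This is a contradiction.
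\end{proof}

\section{Vanishing homology}\label{vanish}

\begin{proposition}\label{critical}
The dimension $i$ of every critical face satisfies \eqref{range}.
\end{proposition}

\begin{proof}
Let $R(w)$ be critical and let $j\in J$. Since $j$ is not switchable, one of the words $w_{j-1}w_jw_{j+1}$ and $w_jw_{j+1}w_{j+2}$ exists and is not monotone. So $\{j-1,j,j+1\}$ contains both a descent and an ascent of $w$. These triples are disjoint for distinct $j\in J$. Therefore $w$ has at least $|J|$ descents and at least $|J|$ ascents, and
\[
\frac{n-1}{3}\le|J|\le i+1\le n-1-|J|\le\frac{2(n-1)}{3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The complex $\Delta_1=\{\emptyset\}$ has reduced homology only in dimension $-1$, as claimed. Let $n\ge2$. Position $1$ is switchable for the identity permutation, so the empty face is matched. By Theorem~\ref{forman} and Propositions~\ref{acyclic} and~\ref{critical}, $\Delta_n$ is homotopy equivalent to a CW complex consisting of a base point and cells whose dimensions satisfy \eqref{range}. Its reduced homology therefore vanishes outside \eqref{range}. It is $(|J|-2)$-connected, and $|J|-2=\lfloor\frac{n-5}{3}\rfloor$. Proposition~\ref{nonzero} gives non-vanishing throughout \eqref{range}.
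\end{proof}

\section{Supersolvable lattices}\label{super}

A supersolvable lattice $L$ of rank $n$ has an \emph{$S_n$ EL-labelling} of its covering relations \cite{St,Bj}. This means that the labels along each maximal chain $c=(c_0<\dots<c_n)$ form a permutation $w(c)\in S_n$, and that each interval has a unique increasing saturated chain, which is lexicographically first. The associated $h$-complex has the faces $R(c)=\{c_k:k\in\Des(w(c))\}$; see \cite{ER}. Hersh \cite[\S7]{He} asks whether the connectivity bound of Theorem~\ref{main} persists when the M\"obius function is nonzero on every interval. It does, under a weaker hypothesis.

\begin{theorem}
Let $L$ be a supersolvable lattice of rank $n\ge2$ whose M\"obius function is nonzero on every interval of rank two. Then the $h$-complex of any $S_n$ EL-labelling of $L$ is $\lfloor\frac{n-5}{3}\rfloor$-connected.
\end{theorem}

\begin{proof}
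The chain $c$ is recovered from $R(c)$ by filling each gap with its increasing chain. All saturated chains of an interval carry the same set of labels. So, as before, deleting a vertex from $R(c)$ sorts a segment of $w(c)$.

In an interval of rank two, one middle element gives the increasing chain and all others give decreasing chains. By hypothesis there is at least one of the latter; choose one and call it \emph{preferred}. Say that $j\in J$ is \emph{active} for $c$ if $j$ is switchable for $w(c)$ and $c_j$ is the increasing or the preferred middle element of $[c_{j-1},c_{j+1}]$. Match chains by exchanging these two elements at the least active $j$. The exchange preserves the set of active positions, and it adds or deletes the vertex of rank $j$, so it defines a matching of faces.

Along a directed cycle the frame of $w(c)$ is constant, by the argument of Proposition~\ref{acyclic}. Consider a downward edge of the cycle, deleting $c_k$. It strictly lowers the sum of the first $k$ labels, so $k\in J$. Since it preserves the frame and removes only $k$ from the descent set, the new word is $w(c)s_k$. The chain obtained from $c$ by replacing $c_k$ with the increasing middle element has this word, so it is the new chain. Thus each edge of the cycle changes just one element $c_k$, with $k\in J$, into an increasing or preferred one. It follows that an active position stays active, so the set of active positions is constant along the cycle. The second paragraph of the proof of Proposition~\ref{acyclic} now gives a contradiction, and the matching is acyclic.

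The empty face is matched. For a critical chain, each $j\in J$ is either not switchable or a descent, so $\{j-1,j,j+1\}$ contains a descent. Every critical face therefore has dimension at least $|J|-1$, and Theorem~\ref{forman} completes the proof.
\end{proof}

\end{document}
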